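# On the existence of quasicontinuum energies without ghost forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which crystals admit an energy-based quasicontinuum coupling without ghost forces. We allow any dimension, any number of atoms per cell and arbitrary many-body interactions of finite range. A coupling to the Cauchy–Born model with bounded interface potentials and an interface of bounded width exists if and only if the Cauchy–Born energy is accurate to second order. This holds for crystals with a centre of inversion, and we construct the coupling for atomistic regions of arbitrary shape. It fails for an explicit stable spring model in three dimensions. When it fails, an exact sum rule forces the volume of the interface to be comparable to that of the atomistic region, and in dimension at least two such an interface suffices. After adding a penalty at the interface, both couplings are stable and reproduce stable point defects.

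**Key words.** Quasicontinuum method; atomistic-to-continuum; patch test; multilattices; null Lagrangians.

**AMS subject classifications.** 70C20, 74G15, 74G65, 74E15, 65N12

## 1. Introduction

The quasicontinuum (QC) method of Tadmor, Ortiz and Phillips [22] computes a crystal atomistically near its defects and with Cauchy–Born elasticity elsewhere. If the two energies are simply added, a homogeneously deformed perfect crystal is no longer in equilibrium. The spurious forces at the interface are called ghost forces, and a coupling without them is said to pass the patch test. The quasinonlocal (QNL) method [21] was designed to remove them; see [8] for a survey.

Schäffner and Schlömerkemper [18] justified the QNL method for a chain with nearest and next-to-nearest neighbour interactions. They observed that the zeroth-order continuum limit is too coarse to assess the method, and compared first-order $\Gamma$-limits instead. For real crystals a more basic question comes first: *does a coupled energy without ghost forces exist at all?*

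We answer this question for periodic crystals with interactions of finite range. Again a first-order term decides. At lattice spacing $\lambda$, the energy of a smooth deformation $y$ is $H_0(y)+\lambda H_1(y)+O(\lambda^2)$, where $H_0$ is the Cauchy–Born energy. Our main result, Theorem 4.6, states that two lattice models with the same Cauchy–Born density can be coupled across a thin interface without ghost forces if and only if they have the same $H_1$. For the coupling of a crystal to its Cauchy–Born model, we obtain the following alternative.

* If $H_1=0$, every atomistic region has a coupling without ghost forces whose interface has bounded width. This covers crystals with a centre of inversion, such as the hcp, diamond and honeycomb structures.
* If $H_1\neq0$, a coupling with bounded potentials around a cube of size $R$ needs an interface of width proportional to $R$. For $d\ge2$ this width is enough. With width $o(R)$, the ghost forces have dual energy norm at least $cR^{d/2-1}$, which diverges in three dimensions.

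The second case already occurs for a stable crystal of springs with two atoms per cell, however the continuum deformation is attached to the atoms. Hence there is no QNL method for general multilattices.

The article is organized as follows. Section 2 introduces models and couplings. In Section 3 we compute $H_1$ and characterize when two models share it. Section 4 contains the constructions, the sum rule and the main theorem. In Section 5 we prove stability and the convergence of local minimizers with a defect. Section 6 treats the examples.

Couplings without ghost forces have been constructed for flat interfaces [4, 21], for pair potentials on Bravais lattices [9, 19, 20], and for nearest neighbour many-body potentials in the plane [14]. In [15] the consistency equations are solved numerically, without a proof of solvability. The general construction is listed as open in [10], already for Bravais lattices; that paper treats multilattices by a force-based method. The work closest to ours is that of Van Koten and Ortner [23]. They prove second-order accuracy for single-species 2-lattices by attaching the continuum deformation to the centre of symmetry. They also point out that the known ways of removing ghost forces need point symmetry and that blending deteriorates without it. The impossibility results in [3, 13] concern pointwise consistency and universal stability. To our knowledge, no obstruction to the patch test itself was known, nor a construction for multilattices with many-body interactions.

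Several of our tools come from earlier work. The expansion of the energy follows [1, 5, 23]. Divergence-free corrections of the stress appear in Ortner's analysis of the patch test [12]. Stabilization by a strain gradient penalty at the interface is due to Ortner, Shapeev and Zhang [13]. The passage from the perfect crystal to a defect follows the scheme of [6, 7]. We also use a lemma of Conca and Herzog [2] from commutative algebra.

Unlike [18], we work with pointwise expansions and local minimizers, and we do not treat global minimizers with fracture. The patch test is required, as usual, on an open set of deformation gradients. Our obstruction therefore does not concern dead-load corrections tuned to one prescribed state [16], or force-based methods.

## 2. Setting of the Problem

Let $d,m\ge1$ and $Q_R=\{\ell\in\mathbb Z^d:|\ell|_\infty\le R\}$. We write
$$D_jf(\ell)=f(\ell+e_j)-f(\ell),\qquad D_j^-f(\ell)=f(\ell)-f(\ell-e_j),$$
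as well as $Df=(D_jf)_j$ and $D^2f=(D_jD_kf)_{j,k}$.

A state of a crystal with $S$ atoms per cell is a map $z=(z_1,\dots,z_S):\mathbb Z^d\to(\mathbb R^m)^S$. Adding a vector $c\in\mathbb R^m$ to $z$ means adding it to every component. A *site energy* is a smooth function of finitely many values of $z$ which is invariant under $z\mapsto z+c$. It need only be defined near the states at which it is evaluated. Infinite sums of site energies are formal, but their variations $\delta$ and $\delta^2$ in finitely supported directions are finite sums.

We fix a nonempty open convex set $U\subset\mathbb R^{m\times d}$. A *model* is a pair $(V,p)$ with the following properties.

**[A1]** (periodicity and finite range) $V_\ell(z)=V_0(z(\ell+\cdot))$, where $V_0$ is a site energy depending only on $z|_{Q_r}$.

**[A2]** (homogeneous equilibria) The map $p:U\to(\mathbb R^m)^S$ is smooth, and $z_F(\ell)=F\ell+p(F)$ is a critical point of $\sum_\ell V_\ell$ for every $F\in U$. Equivalently, $\delta V_0(z_F)[q]=0$ for every constant field $q\in(\mathbb R^m)^S$.

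The Cauchy–Born density is $W(F)=V_0(z_F)$. The *Cauchy–Born model* has $S=1$, $p=0$ and
$$V^{CB}_\ell(z)=\int_{\ell+(-\frac12,\frac12)^d}W(\nabla z)\,dx,$$
where $z$ is interpolated affinely on the Kuhn triangulation of $\mathbb Z^d$. It satisfies [A1] and [A2] and has the same density $W$.

**Remark 2.1.** If $p$ satisfies [A2], so does $p+t$ for every smooth $t:U\to\mathbb R^m$. In a coupling to the Cauchy–Born model, the choice of $t$ says which point of the cell the continuum deformation follows. We regard this choice as part of the model.

From now on, $(V^+,p^+)$ and $(V^-,p^-)$ are two models with the same density $W$. The main example is a crystal and its Cauchy–Born model, but the second model may also be another interatomic potential. We write $w=(z^+,z^-)$, $p=(p^+,p^-)$ and $w_F(\ell)=F\ell+p(F)$.

**Definition 2.2.** A *coupling* with atomistic region $A\subset\mathbb Z^d$ and interface $I\subset\mathbb Z^d$ is a locally finite sum $E(w)=\sum_\ell\Phi_\ell(w)$ of site energies such that
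$$\Phi_\ell=V^+_\ell\quad\text{for }\ell\in A\setminus I,\qquad \Phi_\ell=V_\ell^-\quad\text{for }\ell\notin A\cup I.$$
It passes the *patch test* if $\delta E(w_F)=0$ for all $F\in U$.

A *relaxed family* is a family $\tilde w_F(\ell)=F\ell+\tilde p(\ell,F)$, smooth in $F\in U$, which agrees with $w_F$ on $\ell+Q_r$ for every $\ell\notin I$. The coupling passes the *weak patch test* if $\delta E(\tilde w_F)=0$ for some relaxed family and all $F\in U$. Its *strength* on a compact set $K\subset U$ is
$$\Lambda_K=1+\sup_{F\in K,\ \ell\in I}\ \sum_{\rho\in\mathbb Z^d}\Big(|\rho|^2+|\rho|\,|\partial_F\tilde p(\ell+\rho,F)|\Big)\Big|\frac{\partial\Phi_\ell(\tilde w_F)}{\partial w(\ell+\rho)}\Big|.$$
If no relaxed family is specified, we take $\tilde w_F=w_F$.

The interface potentials are arbitrary. Rules which identify atoms with nodes, reconstruct atoms from the continuum deformation, or blend the two energies can all be written into $\Phi_\ell$. The weak patch test even tolerates ghost forces which only displace atoms inside the interface. As in [18], the reduction to representative atoms is a second step. It restricts $E$ to a subspace and preserves the patch test.

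For a field $v$ with any number of components we set
$$\varepsilon(v)=(Dv_1,\;v-v_1),\qquad \|v\|=\|\varepsilon(v)\|_{\ell^2(\mathbb Z^d)}.$$
Every variation of a site energy depends only on finitely many values of $\varepsilon(v)$. We denote the dual norm by $\|\cdot\|_*$.

## 3. First Order Continuum Limit

Let $\mathcal Y$ be the set of smooth $y:\mathbb R^d\to\mathbb R^m$ such that $\nabla y$ takes values in $U$ and $y-F_0x$ has compact support for some $F_0\in U$. For a model $(V,p)$ and $\lambda_n=1/n$, define
$$z^n_y(\ell)=n\,y(\lambda_n\ell)+p(\nabla y(\lambda_n\ell)),\qquad \mathcal E_n(y)=\lambda_n^d\sum_\ell\big(V_\ell(z_y^n)-W(F_0)\big).$$
A second gradient is an array $B=(B_{jk})$ with $B_{jk}=B_{kj}\in\mathbb R^m$. We denote by $Bx$ the matrix with columns $\sum_jB_{jk}x_j$, and put
$$\eta_{F,B}(\ell)=\tfrac12(B\ell)\ell+p'(F)[B\ell],\qquad W_1(F,B)=\delta V_0(z_F)[\eta_{F,B}].\tag{3.1}$$
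The function $W_1$ is linear in $B$.

**Proposition 3.1.** *For $y\in\mathcal Y$ we have $\mathcal E_n(y)=H_0(y)+\lambda_nH_1(y)+O(\lambda_n^2)$, where*
$$H_0(y)=\int\big(W(\nabla y)-W(F_0)\big)\,dx,\qquad H_1(y)=\int W_1(\nabla y,\nabla^2y)\,dx.$$

*Proof.* Let $x=\lambda_n\ell$, $F=\nabla y(x)$ and $B=\nabla^2y(x)$. For $\rho\in Q_r$, Taylor's formula gives
$$z_y^n(\ell+\rho)=n\,y(x)+z_F(\rho)+\lambda_n\eta_{F,B}(\rho)+O(\lambda_n^2).$$
Hence $V_\ell(z_y^n)=W(F)+\lambda_nW_1(F,B)+O(\lambda_n^2)$, with no error for $x$ outside a bounded set. Riemann sums of smooth compactly supported functions converge faster than any power of $\lambda_n$, and the claim follows. ∎

For $\psi:U\to\mathbb R^d$ let $\mathcal D\psi(F,B)=\sum_j\psi_j'(F)[Be_j]$. Then $\mathcal D\psi(\nabla y,\nabla^2y)=\operatorname{div}\psi(\nabla y)$. The point of the next lemma is that the current $\psi$ can be chosen to depend on $\nabla y$ alone.

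**Lemma 3.2.** *Let $a(F,B)$ be smooth in $F\in U$ and linear in $B$. Then $\int a(\nabla y,\nabla^2y)\,dx=0$ for all $y\in\mathcal Y$ if and only if $a=\mathcal D\psi$ for some smooth $\psi:U\to\mathbb R^d$.*

*Proof.* The "if" part is the divergence theorem. For the converse we use the following result [2, Lemma 3.2]. If $\mathfrak p_0,\dots,\mathfrak p_k$ are ideals generated by linear forms in a real polynomial ring, then
$$\mathfrak p_0\cdots\mathfrak p_k=\bigcap_{\emptyset\ne J\subset\{0,\dots,k\}}\Big(\sum_{i\in J}\mathfrak p_i\Big)^{\#J}.\tag{3.2}$$

**Taylor polynomials.** Fix $F_0\in U$ and $k\ge1$. Let $a_k$ be the term of degree $k-1$ in the Taylor expansion of $a$ in $F-F_0$. Inserting $y=F_0x+s\varphi$ and expanding in $s$, we get $\int a_k(\nabla\varphi,\nabla^2\varphi)=0$ for all $\varphi\in C_c^\infty$. So the polarization $\tilde a(\varphi_1,\dots,\varphi_k)$ of this expression also has integral zero.

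Let $P(\xi_1,\dots,\xi_k)$, $\xi_i\in\mathbb R^d$, be an entry of the symbol of $\tilde a$. It is a homogeneous polynomial of degree $k+1$. It vanishes if some $\xi_i=0$, because every $\varphi_i$ is differentiated. By Fourier transformation, it also vanishes if $\xi_0:=\xi_1+\dots+\xi_k=0$.

Let $\mathfrak p_i$ be generated by the components of $\xi_i$. If $J$ is a proper subset of $\{0,\dots,k\}$, then $(\xi_i)_{i\in J}$ is part of a linear coordinate system. In these coordinates every monomial of $P$ contains a component of each $\xi_i$, $i\in J$. Thus $P\in(\sum_J\mathfrak p_i)^{\#J}$. For the full set $J$ the same holds because $P$ has degree $k+1$. By (3.2) and comparison of degrees,
$$P=\sum_j(\xi_0)_jP_j,\qquad\text{with }P_j\text{ linear in each of }\xi_1,\dots,\xi_k.$$
Hence $\tilde a$ is the divergence of a multilinear function of $\nabla\varphi_1,\dots,\nabla\varphi_k$. Setting all $\varphi_i$ equal, we find that every Taylor polynomial of $a$, at every point of $U$, has the form $\mathcal D\psi$ with a polynomial $\psi$.

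**Smooth coefficients.** Write $\partial_{ij}=\partial/\partial F_{ij}$. The coefficients of $2\mathcal D\psi$ are $g^i_{jk}=\partial_{ik}\psi_j+\partial_{ij}\psi_k$, and
$$2\partial_{ik}\partial_{il}\psi_j=\partial_{il}g^i_{jk}+\partial_{ik}g^i_{jl}-\partial_{ij}g^i_{kl}.$$
Among any $m+1$ derivatives, two have the same row index $i$. So there is a constant linear map $T$, with values in symmetric tensors, such that $\nabla^{m+1}\psi=T\nabla^m\mathcal D\psi$ for all smooth $\psi$.

By the first step, at each point the derivatives of $a$ up to order $m+1$ agree with those of some $\mathcal D\psi$. Therefore the gradient of $T\nabla^ma$ is a symmetric tensor. Since $U$ is convex, $T\nabla^ma=\nabla^{m+1}\psi^0$ for a smooth $\psi^0$. At each point, with $\psi$ as before, we have $\nabla^{m+1}\psi^0=\nabla^{m+1}\psi$ and hence $\nabla^m\mathcal D\psi^0=\nabla^ma$. Thus $a-\mathcal D\psi^0$ is a polynomial, and the first step applies to it. ∎

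## 4. Ghost Forces

Adding the same $t(F)$ to $p^+$ and $p^-$ only translates $w_F$. By [A2], the variation $\delta V_0(z_F)$ in the direction $\ell\mapsto G\ell$ is $W'(F)[G]$. So this change adds the same term $W'(\nabla y):\nabla[t(\nabla y)]$ to $W_1^+$ and $W_1^-$. In our constructions we may therefore assume that $p_1^+=0$. We then use the variables
$$u=z_1^+,\qquad q=w-u-p(Du).$$
At $w_F$ we have $Du=F$, $D^2u=0$ and $q=0$.

**Lemma 4.1.** *There are site energies $\Psi_{j,\ell}(w)=\Psi_{j,0}(w(\ell+\cdot))$ and smooth maps $\mu_j:U\to\mathbb R^{m\times d}$ such that*
$$Z_\ell=V^+_\ell-V^-_\ell-\sum_j(\Psi_{j,\ell+e_j}-\Psi_{j,\ell})-\sum_j\mu_j(Du(\ell)):D_jDu(\ell)\tag{4.1}$$
*satisfies $\delta Z_\ell(w_F)=0$ for all $F\in U$. If $H_1^+=H_1^-$, one can take $\mu_j=0$.*

*Proof.* Let $V=V^+-V^-$. The variation of $q$ in the direction $v$ is $\dot q=v-v_1-p'(F)[Dv_1]$. We subtract $v_1(\ell)$ from $v$ and write $v_1(\ell+\rho)-v_1(\ell)$ as a sum along a fixed lattice path. This gives a finite sum
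$$\delta V_\ell(w_F)[v]=\sum_\rho\big(b_\rho(F):Dv_1(\ell+\rho)+c_\rho(F)\cdot\dot q(\ell+\rho)\big),\qquad c_\rho=\frac{\partial V_0(w_F)}{\partial w(\rho)}.$$
By [A2], $\sum c_\rho=0$. Testing with $v(\ell)=G\ell+p'(F)[G]$ and using $W^+=W^-$ gives $\sum b_\rho=0$.

We may therefore replace each value at $\ell+\rho$ by its difference with the value at $\ell$, and telescope along lattice paths. The sum becomes $\sum_jD_j$ of a finite combination of translates of $Dv_1$ and $\dot q$. Telescoping the translates of $Dv_1$ once more yields
$$\delta V_\ell(w_F)[v]=\sum_j\mu_j(F):D_jDv_1(\ell)+\sum_jD_j\big[N_j(F)(D^2v_1,\dot q)\big](\ell).\tag{4.2}$$
Here $N_j(F)$ is a finite linear combination of translates, with coefficients smooth in $F$. Set
$$\Psi_{j,\ell}(w)=\big[N_j(G)(D^2u,q)\big](\ell)\quad\text{with }G=Du(\ell).$$
Since $D^2u$ and $q$ vanish at $w_F$, varying the coefficients contributes nothing there. So (4.2) gives $\delta Z_\ell(w_F)=0$.

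For $v=\eta_{F,B}$, both $D^2v_1=B$ and $\dot q$ are constant. Hence (4.2) shows that
$$\sum_j\mu_j(F):Be_j=W_1^+(F,B)-W_1^-(F,B).$$
If $H_1^+=H_1^-$, the right-hand side equals $\mathcal D\psi(F,B)$ by Lemma 3.2. Because $D^2v_1(\ell)$ is symmetric, the first sum in (4.2) is then the variation of $\sum_jD_j[\psi_j(Du)](\ell)$. We add $\psi_j(Du(\ell))$ to $\Psi_{j,\ell}$ and replace $\mu_j$ by $0$. ∎

For $A\subset\mathbb Z^d$, let $d_A(\ell)$ be the $|\cdot|_\infty$-distance from $\ell$ to whichever of $A$ and $\mathbb Z^d\setminus A$ does not contain $\ell$. We write $\partial_sA=\{d_A\le s\}$.

### 4.1. The case $H_1^+=H_1^-$

**Theorem 4.2.** *Let $H_1^+=H_1^-$, and choose $\Psi$ in Lemma 4.1 with $\mu_j=0$. For every $A\subset\mathbb Z^d$, the coupling*
$$E=\sum_{\ell\in A}V_\ell^++\sum_{\ell\notin A}V_\ell^-+\sum_\ell\sum_jD_j^-1_A(\ell)\,\Psi_{j,\ell}\tag{4.3}$$
*passes the patch test. Its interface is $\partial_1A$, and its range and strength are bounded independently of $A$.*

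*Proof.* By summation by parts, $E$ has the same first variation as $\sum_\ell V_\ell^-+\sum_{\ell\in A}Z_\ell$. This vanishes at $w_F$ by [A2] and Lemma 4.1. The other statements can be read off from (4.3). ∎

For finite $A$ the last sum in (4.3) vanishes at $w_F$, so homogeneous states also have the correct total energy.

### 4.2. The case $H_1^+\ne H_1^-$

Consider any coupling with $A\cup I$ finite, and any relaxed family. The ghost force $\delta E(\tilde w_F)$ has finite support. We can thus define its work on a quadratic field:
$$\mathcal W(F,B)=\delta E(\tilde w_F)[\tilde\eta],\qquad\tilde\eta(\ell)=\tfrac12(B\ell)\ell+\partial_F\tilde p(\ell,F)[B\ell].$$

**Lemma 4.3** (sum rule)**.** *There are a smooth $\psi:U\to\mathbb R^d$ and functions $a_\ell(F,B)$ such that*
$$\mathcal W=\#(A\setminus I)\,(W_1^+-W_1^-)+\sum_{\ell\in I}(a_\ell-W_1^-)+\mathcal D\psi.\tag{4.4}$$
*For $F\in K$ we have $|a_\ell(F,B)|\le C\Lambda_K|B|$, with $C$ independent of the coupling.*

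*Proof.* For fixed $\ell$ put $\eta^\ell(\ell+\rho)=\frac12(B\rho)\rho+\partial_F\tilde p(\ell+\rho,F)[B\rho]$. Since $(B\ell)\rho=(B\rho)\ell$, we have
$$\tilde\eta(\ell+\rho)=-\tfrac12(B\ell)\ell+\partial_F\tilde w_F(\ell+\rho)[B\ell]+\eta^\ell(\ell+\rho).$$
The first term is a translation. Set $\phi_\ell(F)=\Phi_\ell(\tilde w_F)$ and $a_\ell=\delta\Phi_\ell(\tilde w_F)[\eta^\ell]$. Then $a_\ell$ obeys the stated bound for $\ell\in I$, and
$$\delta\Phi_\ell(\tilde w_F)[\tilde\eta]=\phi_\ell'(F)[B\ell]+a_\ell(F,B).$$
For $\ell\in A\setminus I$ we have $\phi_\ell=W$ and $a_\ell=W_1^+$. In the same way,
$$\delta V_\ell^-(w_F)[\eta_{F,B}]=W'(F)[B\ell]+W_1^-(F,B).$$
Let $Q$ be a sufficiently large cube. By [A2],
$$\mathcal W=\sum_\ell\Big(\delta\Phi_\ell(\tilde w_F)[1_Q\tilde\eta]-\delta V^-_\ell(w_F)[1_Q\eta_{F,B}]\Big).$$
The terms with $\ell\notin A\cup I$ vanish, and the others are not affected by the factor $1_Q$. This gives (4.4) with $\psi=\sum_{\ell\in I}(\phi_\ell-W)\,\ell$. ∎

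Each atomistic cell contributes the same amount to (4.4). Up to a null Lagrangian, the interface has to cancel the total.

**Theorem 4.4.** *Let $H_1^+\ne H_1^-$. There are a compact set $K\subset U$ and constants $c_0,c_1>0$, depending only on the two models, such that the following holds for every coupling with $A\cup I$ finite.*

*(a) If the coupling passes the weak patch test, then $\Lambda_K\,\#I\ge c_0\,\#A$.*

*(b) Let $\tilde w_F=w_F$ and $\Lambda_K\,\#I\le\frac12c_0\,\#A$. If $A\cup I$ and the stencils of the interface potentials lie in $Q_R$, $R\geq1$, then*
$$\sup_{F\in K}\|\delta E(w_F)\|_*\ge c_1\,\#A\;R^{-1-d/2}.$$

*Proof.* Fix $y\in\mathcal Y$ with $H_1^+(y)\ne H_1^-(y)$, and let $K=\nabla y(\mathbb R^d)$. We evaluate (4.4) at $(\nabla y,\nabla^2y)$ and integrate. The term $\mathcal D\psi$ drops out, whatever its size, and we obtain
$$\int\mathcal W(\nabla y,\nabla^2y)\,dx=\#A\,\big(H_1^+(y)-H_1^-(y)\big)+O(\Lambda_K\#I).$$
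Therefore
$$\sup_{F\in K,\,|B|\le1}|\mathcal W(F,B)|\ge c\,\#A-C\Lambda_K\#I.$$
This proves (a) with $c_0=c/C$.

In (b), the ghost force is supported in $Q_{R+r}$. Choose a cut-off $\zeta$ with $\zeta=1$ on $Q_{R+r}$, $\zeta=0$ outside $Q_{2R+2r}$ and $|D\zeta|\le C/R$. Then $\mathcal W=\delta E(w_F)[\zeta\eta_{F,B}]$ and $\|\zeta\eta_{F,B}\|\le CR^{1+d/2}|B|$. The claim follows. ∎

For $A=Q_R$ and an interface of width $L\le R$, part (a) says that $\Lambda_KL\ge cR$. This is sharp for every $L$.

**Proposition 4.5.** *Let $d\ge2$, $A=Q_R$ and $1\le L\le R$. Any two models with the same $W$ have a coupling which passes the patch test, with*
$$I=\partial_1A\cup(Q_{R+L+2}\setminus A),\qquad\Lambda_K\le C_KR/L,$$
*and with range independent of $R$ and $L$.*

*Proof.* Choose $\zeta$ with $\zeta=1$ on $Q_{R+1}$, $\zeta=0$ outside $Q_{R+L+1}$ and $|D\zeta|\le C/L$. For each $j$ fix some $i\ne j$, let $g(\ell)=\ell_i\zeta(\ell)$, and put
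$$b^j=(D_i^-g)e_j-(D_j^-g)e_i.$$
Then $b^j=e_j$ on $A$, $b^j$ is supported in $Q_{R+L+2}$, $|b^j|\le CR/L$, and $\sum_kD_k^-b_k^j=0$. With $\Psi$ and $\mu_j$ from Lemma 4.1, define
$$M_\ell=\sum_{j,k}b_k^j(\ell)\,\mu_j(Du(\ell)):D_kDu(\ell),$$
and add $\sum_{\ell\notin A}M_\ell$ to (4.3). The resulting energy has the same first variation as
$$\sum_\ell V_\ell^-+\sum_{\ell\in A}Z_\ell+\sum_\ell M_\ell.$$
At $w_F$, the variation of the last sum is $\sum_j\mu_j(F):\sum_{\ell,k}b^j_kD_kDv_1$. It vanishes by summation by parts. ∎

We can now state the main result.

**Theorem 4.6.** *Let two models satisfy [A1] and [A2] and have the same Cauchy–Born density. The following are equivalent.*

*(i) $\mathcal E_n^+(y)-\mathcal E_n^-(y)=O(\lambda_n^2)$ for every $y\in\mathcal Y$.*

*(ii) Every $A\subset\mathbb Z^d$ has a coupling with interface $\partial_1A$ which passes the patch test, with range and strength bounded independently of $A$.*

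*(iii) There is a sequence of couplings with $A$ and $I$ finite which pass the weak patch test and satisfy $\Lambda_K\#I/\#A\to0$ for every compact $K\subset U$.*

*Proof.* By Proposition 3.1, (i) means $H_1^+=H_1^-$. So (i) implies (ii) by Theorem 4.2. Taking $A=Q_R$ shows that (ii) implies (iii). Finally, (iii) implies (i) by Theorem 4.4(a). ∎

## 5. Minimum Problems

A coupling without ghost forces may still be unstable [13]. We show that a penalty at the interface prevents this in both cases. We fix $F\in U$ and assume the following for both models.

**[A3]** (stability) There is $\gamma>0$ such that $\sum_\ell\delta^2V_\ell(z_F)[v,v]\ge\gamma\|v\|^2$ for all finitely supported $v$.

Write $h_\ell^\pm(v)=\delta^2V_\ell^\pm(z_F^\pm)[v^\pm,v^\pm]$. For a matrix $G$ and a constant field $q$, differentiating [A2] with respect to $F$ gives
$$h_0^\pm\big(\rho\mapsto G\rho+p'(F)[G]+q\big)=W''(F)[G,G]+h_0^\pm(q).\tag{5.1}$$
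We test [A3] with the fields $\varphi(\ell/n)q$ and $n\varphi(\ell/n)+p'(F)[\nabla\varphi(\ell/n)]$, for scalar and vector valued $\varphi\in C_c^\infty$ respectively. Letting $n\to\infty$ yields
$$h_0^\pm(q)\ge\gamma|\varepsilon(q^\pm)|^2,\qquad W''(F)[c\otimes k,c\otimes k]\ge\gamma|c|^2|k|^2.\tag{5.2}$$
In particular, [A3] for a crystal implies [A3] for its Cauchy–Born model.

Let $E$ be the coupling of Theorem 4.2, or that of Proposition 4.5 with $L=R$. For a large integer $N$ and $\kappa>0$, put $\Sigma=I\cup\partial_{3N^2}A$ and
$$E_\kappa=E+\kappa\sum_{\ell\in\Sigma}P_\ell,\qquad P_\ell(w)=\sum_{\rho\in Q_2}\big|w(\ell+\rho)-u(\ell)-w_{Du(\ell)}(\rho)\big|^2.$$
Each $P_\ell$ vanishes to second order at homogeneous states, so $E_\kappa$ passes the patch test.

Outside $\Sigma^*=\Sigma+Q_2$, the energy depends on only one of the two fields. We remove the unused variables by the conditions
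$$v_\alpha^-=v_1^+\ \text{ on }A\setminus\Sigma^*,\qquad v_\alpha^+=v_1^-\ \text{ outside }A\cup\Sigma^*,\qquad\text{for all }\alpha.\tag{5.3}$$
Let $\mathcal X$ be the space of finitely supported $v$ satisfying (5.3).

**Theorem 5.1.** *Suppose that [A1]–[A3] hold. There are $N$, $\kappa$ and $c>0$, independent of $A$, such that*
$$\delta^2E_\kappa(w_F)[v,v]\ge c\|v\|^2\qquad\text{for all }v\in\mathcal X.$$

*Proof.* All constants are independent of $A$, $N$ and $\kappa$. Let $\|v\|=1$. Set $h_\ell=h_\ell^\pm$ and $\nu_\ell(v)=|\varepsilon(v^\pm)(\ell)|^2$, with the sign $+$ on $A$ and $-$ elsewhere. Put $\pi_\ell=\frac12\delta^2P_\ell(w_F)[v,v]$ and
$$h=\sum_\ell h_\ell,\qquad\nu=\sum_\ell\nu_\ell,\qquad\Pi=\sum_{\ell\in\Sigma}\pi_\ell.$$

**The penalty.** On $\ell+Q_2$, the field $v$ is within $\sqrt{\pi_\ell}$ of $v_1(\ell)+G\rho+p'(F)[G]$, where $G=Dv_1(\ell)$. Hence $|D\varepsilon(v)(\ell)|^2\le C\pi_\ell$. Moreover $|G|^2\le C(\nu_\ell+\pi_\ell)$, so the same bound holds for the squared difference of any two entries of $v$ on $\ell+Q_2$.

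Let $o=v_1^+$ on $A$ and $o=v_1^-$ elsewhere. These bounds and (5.3) give
$$1=\|v\|^2\le C\big(\|Do\|_{\ell^2}^2+\|v-o\|_{\ell^2}^2\big)\le C_0\big(\nu(v)+\Pi\big).\tag{5.4}$$
We have $|\delta^2E(w_F)[v,v]|\le C_1$. Choose $\kappa=(C_1+1)N^4$. Then the claim holds if $\Pi\ge N^{-4}$. We may thus assume that $\Pi\le N^{-4}$, so that
$$\|D\varepsilon(v)\|_{\ell^2(\Sigma)}\le CN^{-2}.\tag{5.5}$$

**Interface terms.** Let $\chi=\min\{1,(N^{-2}d_A-1)_+\}$. This function vanishes on $\partial_{N^2}A$, equals $1$ outside $\partial_{2N^2}A$, and has Lipschitz constant $N^{-2}$.

Let $\theta_j(\ell)=\delta^2\Psi_{j,\ell}(w_F)[v,v]$, a fixed quadratic form in the values of $\varepsilon(v)$ near $\ell$. The last sum in (4.3) contributes
$$\sum_{\ell,j}D_j^-(1_A\chi)\,\theta_j-\sum_{\ell,j}1_A(1-\chi)\,D_j\theta_j$$
to the second variation. Both sums are $O(N^{-2})$, the second by (5.5). The second variation of $M_\ell$ is bounded by $C|Dv_1(\ell)||D^2v_1(\ell)|$, so these terms contribute $O(N^{-2})$ too. By (5.4), it remains to prove that
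$$h(v)\ge c\,\nu(v)-C/N\tag{5.6}$$
and to fix $N$ large.

**Translations.** For $X\in Q_N$ let $\tau_Xv=v(\cdot+X)$ and $v_X=v+\chi(\tau_Xv-v)$. Since $\|\tau_Xv-v\|_{\ell^2}\le CN$, we have
$$\varepsilon(v_X)=\varepsilon(v)+\chi\big(\tau_X\varepsilon(v)-\varepsilon(v)\big)+O(1/N)\quad\text{in }\ell^2.$$
By (5.5), $\tau_X\varepsilon(v)-\varepsilon(v)=O(1/N)$ in $\ell^2(\partial_{2N^2+r}A)$. So, up to $O(1/N)$, the field $\varepsilon(v_X)$ equals $\varepsilon(v)$ on this layer and equals $\tau_X\varepsilon(v)$ on all of $\mathbb Z^d$.

If $\chi(\ell)\ne0$, then $\ell$ and $\ell+X$ lie on the same side of the interface. It follows that
$$h(v_X)=\sum_\ell(1-\chi(\ell))h_\ell(v)+\sum_\ell\chi(\ell)h_{\ell+X}(v)+O(1/N)=h(v)+O(1/N),\tag{5.7}$$
where we used $|\chi(\ell-X)-\chi(\ell)|\le1/N$. The same holds for $\nu$.

Let $\langle\cdot\rangle$ denote the average over $X\in Q_N$, and let $\hat v=\langle v_X\rangle$. Then
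$$\langle h(v_X)\rangle=h(\hat v)+\langle h(v_X-\hat v)\rangle,\tag{5.8}$$
and likewise for $\nu$. The field $v_X-\hat v$ vanishes on $\partial_{N^2}A$. Applying [A3] to its parts inside and outside $A$ gives
$$h(v_X-\hat v)\ge\gamma\,\nu(v_X-\hat v).\tag{5.9}$$

**The average.** Since $\varepsilon(\hat v)=\langle\tau_X\varepsilon(v)\rangle+O(1/N)$, we have $\|D\varepsilon(\hat v)\|_{\ell^2}\le C/N$. Let $G_\ell$ be the matrix with columns $\frac12(D_j+D_j^-)\hat v_1(\ell)$, and let
$$q_\ell=\hat v(\ell)-\hat v_1(\ell)-p'(F)[G_\ell].$$
In $h_\ell$ and $\nu_\ell$ we may replace $\hat v(\ell+\rho)$ by $G_\ell\rho+p'(F)[G_\ell]+q_\ell$, at a total cost of $O(1/N)$.

The Fourier symbol of the centred gradient is $i$ times a real vector. So (5.2) and Plancherel's theorem give $\sum W''(F)[G_\ell,G_\ell]\ge\gamma\sum|G_\ell|^2$. Using (5.1) and (5.2), we obtain
$$h(\hat v)\ge\gamma\sum_\ell\big(|G_\ell|^2+|\varepsilon(q_\ell^\pm)|^2\big)-C/N\ge c\,\nu(\hat v)-C/N.$$
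Together with (5.7)–(5.9), this proves (5.6). ∎

Next we add a defect. Let $\Phi^{\rm def}$ be a site energy depending on $z^+$, and let $E^{\rm def}=\sum_\ell V_\ell^++\Phi^{\rm def}$. Suppose that $\bar z=z_F^++\bar v$ satisfies
$$\|\bar v\|<\infty,\qquad\delta E^{\rm def}(\bar z)=0,\qquad\delta^2E^{\rm def}(\bar z)\ge\gamma\|\cdot\|^2.$$
Put $\bar w=(\bar z,\ \bar z_1+p^-(D\bar z_1))$. The second entry is well defined outside a fixed cube, and is only needed there.

Let $A=Q_R$ and $E_R=E_\kappa+\Phi^{\rm def}$, with $N$ and $\kappa$ from Theorem 5.1. Let $\bar v_R$ be obtained from $\bar w-w_F$ by resetting the unused variables according to (5.3). A choice of representative atoms gives a finite-dimensional subspace $\mathcal X_R\subset\mathcal X$. We set
$$\alpha_R=\min_{v\in\mathcal X_R}\|v-\bar v_R\|,\qquad\beta_R=\|D\varepsilon(\bar v)\|_{\ell^2(\mathbb Z^d\setminus Q_{R/2})}.$$

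**Theorem 5.2.** *Suppose that [A1]–[A3] hold and that $\alpha_R\to0$. For large $R$, the energy $E_R$ has a strict local minimizer $w_F+v_R$ in $w_F+\mathcal X_R$ with*
$$\|v_R-\bar v_R\|\le C(\alpha_R+\beta_R).$$

We always have $\beta_R\to0$. For point defects in multilattices with $d=2,3$, Olson and Ortner [11, Theorem 2.5] prove the decay $|D\varepsilon(\bar v)(\ell)|\le C|\ell|^{-d-1}$, which gives $\beta_R=O(R^{-1-d/2})$.

*Proof.* **Consistency.** Let $\omega_\ell$ be the maximum of $|D\varepsilon(\bar v)|$ over a sufficiently large fixed neighbourhood of $\ell$. Let $|\ell|$ be large, and put $G=D\bar z_1(\ell)$ and $q=\bar z(\ell)-\bar z_1(\ell)-p^+(G)$. The equilibrium equation at $\ell$ gives
$$\partial_qV_0^+(z_G^++q)=O(\omega_\ell).$$
Here $q_1=0$, and $(G,q)\to(F,0)$ as $|\ell|\to\infty$. By [A2] and (5.2) we get $|q|\le C\omega_\ell$. Thus, near $\ell$, the state $\bar w$ is within $O(\omega_\ell)$ of a translate of $w_G$. It follows that $\delta Z_\ell(\bar w)$ and $\delta P_\ell(\bar w)$ are $O(\omega_\ell)$.

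By (4.1), the difference $E_R-E^{\rm def}$ has the same first variation as
$$-\sum_{\ell\notin A}Z_\ell+\kappa\sum_{\ell\in\Sigma}P_\ell+\sum_{\ell,j,k}(b_k^j-\delta_{jk})\,\mu_j(Du):D_kDu.$$
The last sum is absent in the case of Theorem 4.2. Otherwise $b^j-e_j$ is bounded, divergence-free and zero on $A$. After a summation by parts, each term in the variation of this sum is bounded by $C\omega_\ell|Dv_1(\ell)|$. Altogether, $\|\delta E_R(\bar w)\|_*\le C\beta_R$.

**Stability.** Write $\mathcal H_R=\delta^2E_\kappa(w_F)$, $\mathcal H^+=\sum_\ell h_\ell^+$ and $\mathcal K=\delta^2E^{\rm def}(\bar z)-\mathcal H^+$. Since $\varepsilon(\bar w-w_F)$ tends to zero at infinity, the form $\mathcal K$ is compact, and
$$\delta^2E_R(\bar w)=\mathcal H_R+\mathcal K+o(1)\quad\text{in operator norm.}$$
Let $\varphi_R\in\mathcal X$ with $\|\varphi_R\|=1$. Along a subsequence, $\varepsilon(\varphi_R^+)\rightharpoonup\varepsilon(\varphi)$ in $\ell^2$ for some $\varphi$. Let $\varphi'$ be a finitely supported atomistic field, extended by (5.3). For large $R$,
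$$\mathcal H_R[\varphi_R]=\mathcal H_R[\varphi_R-\varphi']+2\mathcal H^+[\varphi_R^+,\varphi']-\mathcal H^+[\varphi'].$$
We apply Theorem 5.1 and let $R\to\infty$. Then we let $\varphi'\to\varphi$, using that finitely supported fields are dense. This gives
$$\liminf_{R\to\infty}\delta^2E_R(\bar w)[\varphi_R,\varphi_R]\ge c(1-\|\varphi\|)^2+\gamma\|\varphi\|^2\ge\tfrac12\min\{c,\gamma\}.$$

**Conclusion.** Since $\|\varepsilon(v)\|_{\ell^\infty}\le\|v\|$, the third variations of $E_R$ are uniformly bounded on a ball of fixed radius around $w_F+\bar v_R$. Let $v_0\in\mathcal X_R$ attain $\alpha_R$. For large $R$, the energy is uniformly convex on a ball of fixed radius around $w_F+v_0$ in $w_F+\mathcal X_R$. Its gradient at the centre is $O(\alpha_R+\beta_R)$. The minimizer over this ball therefore lies within $O(\alpha_R+\beta_R)$ of the centre, and in particular in the interior. ∎

## 6. Examples

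We show that both cases occur when a crystal is coupled to its Cauchy–Born model. The first proposition extends the symmetry argument of [23] to any number of atoms per cell. An *inversion* is a map
$$(Jz)_\alpha(\ell)=-z_{\sigma(\alpha)}(k_\alpha-\ell),$$
where $\sigma$ is a permutation and $k_\alpha\in\mathbb Z^d$.

**Proposition 6.1.** *Suppose that there is an inversion $J$ with $Jz_F=z_F$ for all $F\in U$, and that $J$ preserves $\sum_\ell(V_\ell(z)-W(F))$ whenever $z-z_F$ has finite support. Then $H_1=0$. The Cauchy–Born model always has $H_1=0$. Hence Theorem 4.2 applies to such a crystal and its Cauchy–Born model.*

*Proof.* Let $y\in\mathcal Y$ and $y^*(x)=-y(-x)$. The condition $Jz_F=z_F$ reads $p_\alpha(F)=-Fk_\alpha-p_{\sigma(\alpha)}(F)$. With Taylor's formula it gives
$$Jz_y^n(\ell)=z^n_{y^*}(\ell)+\lambda_ng(\lambda_n\ell)+O(\lambda_n^2).$$
Here $g$ is smooth, and both corrections vanish for $\lambda_n\ell$ outside a bounded set. By [A2], they change each $V_\ell$ by $O(\lambda_n^2)$. Thus $\mathcal E_n(y)=\mathcal E_n(y^*)+O(\lambda_n^2)$. On the other hand, $H_0(y^*)=H_0(y)$ and $H_1(y^*)=-H_1(y)$. So $H_1(y)=0$.

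The Kuhn triangulation is symmetric under $x\mapsto-x$. The Cauchy–Born model therefore satisfies the hypotheses with $Jz(\ell)=-z(-\ell)$. ∎

It is enough that $J$ preserves the energy and fixes one stable state $z_{F_0}$ up to a translation. Indeed, by (5.2) and the implicit function theorem, the nearby homogeneous equilibria are unique up to translation. Hence $Jz_F=z_F+\tau(F)$ for $F$ near $F_0$, and $p+\tau/2$ satisfies the hypothesis there. This covers all stable centrosymmetric crystals whose potentials are invariant under isometries and under relabelling of identical atoms.

For the second example let $d=m=3$ and $S=2$. Put
$$c=(\tfrac12,\tfrac12,\tfrac12),\qquad\mathcal R=\{e_i\}\cup\{e_i\pm e_j:i<j\},\qquad\phi_\rho(x)=\tfrac12(|x|-|\rho|)^2.$$
Let $\kappa_{e_1}=\frac12$, let $\kappa_\rho=1$ for all other $\rho\in\mathcal R$, and define
$$V_0(z)=\sum_{\rho\in\mathcal R}\kappa_\rho\phi_\rho\big(z_1(\rho)-z_1(0)\big)+\tfrac12\phi_{e_1}\big(z_2(e_1)-z_2(0)\big)+\sum_{j=1}^3\phi_{c-e_j}\big(z_2(0)-z_1(e_j)\big).\tag{6.1}$$
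This is a frame indifferent spring model on the caesium chloride structure. The vectors $c-e_j$ are linearly independent. So, for $F$ near the identity, the equations
$$|g(F)-Fe_j|=|c-e_j|,\qquad j=1,2,3,$$
have a unique smooth solution with $g(\mathrm{Id})=c$. The last three springs are then unstressed, and $p=(t,t+g)$ satisfies [A2] for every smooth $t$.

**Proposition 6.2.** *Let $U$ be any sufficiently small convex neighbourhood of the identity. The model (6.1) satisfies [A3] on $U$, and $H_1\ne0$ for every choice of $t$. Hence Theorem 4.4 applies to all its couplings to the Cauchy–Born model.*

*Proof.* A direct computation gives
$$C(k):=\sum_{\rho\in\mathcal R}(\rho\cdot k)^2\frac{\rho\otimes\rho}{|\rho|^2}=(k\cdot k)\,\mathrm{Id}+2k\otimes k.$$

**Stability.** At $F=\mathrm{Id}$ all springs are unstressed and contribute non-negative terms. The first sum in (6.1) has the symbol
$$\sum_{\rho\in\mathcal R}4\kappa_\rho\sin^2(\tfrac12k\cdot\rho)\frac{(\rho\cdot a)^2}{|\rho|^2}.$$
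Suppose that it vanishes for some $k\in[-\pi,\pi]^3\setminus\{0\}$. The terms $\rho=e_i$ give $a_i=0$ whenever $k_i\ne0$. For such an $i$, the terms $\rho=e_i+e_j$ give $a_j=0$ whenever $k_j=0$. So $a=0$. Near $k=0$ the symbol is at least $\frac14a\cdot C(k)a$. Hence the first sum controls $Dv_1$, and the last sum then controls $v_2-v_1$. This proves [A3] at the identity, and by continuity nearby.

**The first-order term.** By (3.1),
$$W_1=\sum_{\rho\in\mathcal R}\phi_\rho'(F\rho)\cdot\Big(\tfrac12(B\rho)\rho+t'(F)[B\rho]\Big)+\tfrac12\phi_{e_1}'(Fe_1)\cdot g'(F)[Be_1].$$
The terms with $(B\rho)\rho$ are divergences and do not contribute to $H_1$.

Differentiating the equations for $g$ gives $(c-e_j)\cdot(g'(\mathrm{Id})[G]-Ge_j)=0$. Since $(c-e_2)+(c-e_3)=e_1$, it follows that
$$e_1\cdot g'(\mathrm{Id})[a\otimes k]=\omega(k)\cdot a,\qquad\omega(k)=k_2(c-e_2)+k_3(c-e_3).$$
Let $T(k)a=t'(\mathrm{Id})[a\otimes k]$. By Plancherel's theorem, the coefficient of $s^2$ in $H_1(x+s\varphi)$ is a nonzero multiple of
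$$\int i\,\overline{\hat\varphi(k)}\cdot\Gamma(k)\hat\varphi(k)\,dk,\qquad\Gamma(k)=C(k)T(k)+\tfrac12k_1^2\,e_1\otimes\omega(k).$$
Suppose that $H_1=0$. The matrix $\Gamma$ is real and odd in $k$. Concentrating $\hat\varphi$ at $\pm k$ shows that $\Gamma(k)$ is symmetric for every real $k$. Its entries are polynomials, so it is also symmetric for complex $k$.

Take $k=(1,i,0)$, and extend the dot product bilinearly. Then $k\cdot k=0$, and the symmetric matrix $C(k)=2k\otimes k$ annihilates both $k$ and $e_3$. The term containing $t$ drops out, and
$$k\cdot\Gamma(k)e_3-e_3\cdot\Gamma(k)k=\tfrac12\omega_3(k)=\tfrac i4\ne0.$$
This is a contradiction. ∎

**Remark 6.3.** The skew part of $\Gamma$ is a gyrotropic term of the kind responsible for acoustical activity [17]. The obstruction is not special to (6.1). For any model with $d=m=3$ and any $F_0\in U$, add to $V_\ell$ a small bilinear form in $Dz_1(\ell)-F_0$ and $D^2z_1(\ell)$. This preserves $W$, $p$ and stability at $F_0$, and it can change the skew part of $\Gamma$ by any small skew matrix of cubic forms. These matrices form a space of dimension $30$, whereas $t'(F_0)$ has only $27$ entries. So for almost every such perturbation, $H_1\ne0$ for all $t$.
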